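\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{Not}[thm]{Notation}
\newtheorem{MainTh}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rks}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Floer homology of isoparametric Gauss images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
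We compute the mod 2 Floer homology of the Gauss image, in the complex quadric, of every isoparametric hypersurface in a sphere. It never vanishes, which settles the cases of Hamiltonian non-displaceability left open by Iriyeh, Ma, Miyaoka and Ohnita. It agrees with ordinary homology except for an explicit infinite list of multiplicities, where a symplectic Gysin sequence forces it to be smaller.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Gauss images}
Three objects will be fixed throughout:
\begin{itemize}
\item a closed, connected \emph{isoparametric hypersurface} $N\subset S^{n+1}$, $n\geq 2$, that is, one with constant principal curvatures;
\item the complex quadric $Q=Q^n$, regarded as the space of oriented great circles in $S^{n+1}$, with its standard K\"ahler form scaled so that lines have area $1$;
\item the unit cotangent bundle $V\subset T^*S^{n+1}$, a circle-fibred coisotropic submanifold whose reduction map $\rho\colon V\to Q$ sends a covector to the geodesic it generates.
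\end{itemize}
Let $g$ be the number of distinct principal curvatures of $N$. Their multiplicities alternate between two values $m_1$ and $m_2$, equal when $g$ is odd, and we put
\[ m=m_1+m_2=2n/g. \]

The \emph{Gauss image} $L\subset Q$ is the set of oriented great circles normal to $N$. It is a minimal Lagrangian submanifold \cite{Pal}. It is embedded, the Gauss map $N\to L$ is a cyclic covering of degree $g$, and $L$ is monotone with minimal Maslov index $m$ \cite{MO}.

We shall use two kinds of auxiliary Lagrangian. One is the circle-bundle
\[ \Gamma=\rho^{-1}(L)\subset T^*S^{n+1}. \]
The other is the $n$-sphere $S_x\subset Q$ of oriented great circles through a point $x\in S^{n+1}$.

\begin{Not}
Coefficients are in $\F=\Z/2$, and gradings are cohomological. Put $\Lambda=\F[t,t^{-1}]$ with $\deg t=m$. Graded $\Lambda$-modules are free, so they have a rank. We abbreviate $\HF(L,L;\Lambda)$ to $\HF(L)$. Following \cite{BC}, we call $L$ \emph{narrow} if $\HF(L)=0$ and \emph{wide} if $\HF(L)\cong H^*(L)\otimes\Lambda$.
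\end{Not}

\subsection{Statement of results}
When $g\leq2$ the Gauss image is a real form of $Q$, and it is known to be wide \cite{Oh3,IST}. The other possible values of $g$ are $3$, $4$ and $6$. For these, the principal result in the literature is the following.

\begin{thm}[Iriyeh--Ma--Miyaoka--Ohnita \cite{IMMO}]
If $g=3$ and $m_1\geq 2$, then $L$ is wide. In general, $L$ is Hamiltonian non-displaceable, with the possible exception of the cases
\[ (g,m_1,m_2)=(3,1,1),\qquad (4,1,k)\ \ (k\geq1),\qquad (6,1,1). \]
\end{thm}

That paper leaves two problems open: to settle displaceability in these cases, and to decide which Gauss images are wide. The Gauss image of type $(3,1,1)$ is the tetrahedral Lagrangian in $Q^3$, which J.~Smith showed to be wide \cite{Smith1}. To the best of our knowledge, both problems have remained open for $g=4$ and $g=6$. We solve them here.

\begin{MainTh}[{\sc Non-displaceability}]\label{A}
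No isoparametric Gauss image $L$ is narrow, and $\HF(S_x,L)$ always has rank $2$. Thus $L$ cannot be displaced, from itself or from $S_x$, by a Hamiltonian diffeomorphism.
\end{MainTh}

The answer to the second problem involves a congruence.

\begin{hyp}[{\sc exc}]
One has $g=4$ and, with the multiplicities ordered so that $m_1\leq m_2$, either
\[ m_1\in\{1,2,4,8\}\quad\text{and}\quad m_2\equiv-1 \pmod{2m_1}, \]
or $(m_1,m_2)$ is $(2,2)$ or $(4,5)$.
\end{hyp}

\begin{MainTh}[{\sc Floer homology}]\label{B}
If {\sc exc} fails, then $L$ is wide. If {\sc exc} holds, then $L$ is not wide, and
\[ \rank\HF(L)=2(m_2+1). \]
\end{MainTh}

\begin{rks}
(i) Theorem \ref{A} uses only the basic structure theory of isoparametric hypersurfaces. Theorem \ref{B} also uses their classification, recalled in Theorem \ref{class}. Both theorems cover the inhomogeneous examples.

(ii) Under {\sc exc} we can name a class that dies in Floer cohomology. It is the class $y\in H^1(L)$ of the double cover $N/\{\pm1\}\to L$.
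\end{rks}

\subsection{Examples and corollaries}
Theorem \ref{B} gives an inequality of Arnold--Givental type.

\begin{cor}
Let $\phi$ be a Hamiltonian diffeomorphism of $Q$ such that $\phi(L)$ is transverse to $L$. If {\sc exc} fails, then $\#(L\cap\phi(L))\geq\dim H^*(L)$. If {\sc exc} holds, then $\#(L\cap\phi(L))\geq2(m_2+1)$.
\end{cor}

\begin{ex}
Write $Q^{2k+2}$ as $\{[z:z']: z\cdot z'=0\}$, with $z,z'\in\C^{k+2}$. The Gauss image of type $(4,1,k)$ is
\[ L=\{[u:\lambda v] : u,v\in\R^{k+2}\text{ orthonormal},\ |\lambda|=1\}. \]
It is wide when $k$ is even. When $k$ is odd it is not wide, and $\HF(L)$ has rank $2k+2$.
\end{ex}

\begin{ex}
Homogeneous isoparametric hypersurfaces are principal orbits in the isotropy representations of symmetric spaces of rank two, and $L$ is then the space of oriented maximal flats through a point. The Grassmannians of $2$-planes in $\R^{r+2}$, $\C^{r+2}$ and $\mathbb H^{r+2}$, $r\geq3$, give multiplicities $(1,r-2)$, $(2,2r-3)$ and $(4,4r-5)$. In all three series, $L$ is wide exactly when $r$ is even. The Gauss images coming from $G_2/\mathrm{SO}(4)$ and from $G_2$ are wide.
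\end{ex}

Biran and Cornea proved that a monotone Lagrangian is either wide or narrow when its cohomology ring is generated in degrees below its minimal Maslov index. They observed that all examples then known obeyed this dichotomy \cite{BC}. The Gauss images satisfying {\sc exc} do not, and they include homogeneous examples with arbitrarily large minimal Maslov index. We make no claim of priority for the failure of the dichotomy itself; see \cite{Smith2} for other calculations by symplectic reduction and Gysin sequences.

\subsection{Remarks on the proof}
A direct attack on Theorem \ref{B} would require a description of the holomorphic discs on $L$, which is awkward when $N$ is inhomogeneous. Our proof identifies no discs at all. It rests on the idea of Perutz's symplectic Gysin sequence \cite{Per}: passing through a spherically fibred coisotropic submanifold replaces a Floer complex by the mapping cone of the Euler class. We use the version for the preimage of a Lagrangian, which is discussed in the introduction to \cite{Per} and was proved independently, for circle-bundles, by Biran and Khanevsky \cite{BK}.

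Applied to $V$, this says that $\HF(\Gamma)$ is the cohomology of the cone of the hyperplane class acting on $\HF(L)$. The advantage of $\Gamma$ is that there is room to move it. Translation by a large exact $1$-form leaves just $8$ intersection points. When $g=4$, however, $H^*(\Gamma)$ has dimension $12$ or $16$. Since $\Gamma$ is the mapping torus of a deck transformation $\sigma$ of $N\to L$, the action of $\sigma$ must acquire a quantum correction. We find it to be
\[ \sigma(b)=b+t \]
for a certain class $b$ of degree $m$. Under {\sc exc}, $b$ descends to $N/\{\pm1\}$, and its transfer is then a unit of $\HF(L)$ which annihilates $y$.

Several other ingredients are borrowed. The device of translating by a large exact form comes from work of Nadler and of Fukaya--Seidel--Smith on cotangent bundles \cite{Nad,FSS}; for monotone Lagrangians in $T^*S^{n+1}$, compare \cite{AD}. Floer homology lifted to a covering space is due to Damian \cite{Dam}, and was applied to $N\to L$ in \cite{IMMO}. The use of products to rule out differentials follows \cite{Buh,BC}. The unit normals to $N$ form a Legendrian in the prequantization bundle $V$; such Legendrians are studied through Rabinowitz Floer homology in \cite{BKK}, which we do not use.

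\subsection{Navigation}
Section \ref{review} collects the results that we quote. Section \ref{geom} contains the geometric arguments, including the proof of Theorem \ref{A}. Section \ref{alg} deduces Theorem \ref{B} by algebra and algebraic topology.

\section{Review: isoparametric hypersurfaces, Floer homology}\label{review}

\subsection{Isoparametric hypersurfaces}
The following facts are due to M\"unzner \cite{Mun}. The sphere is partitioned into the hypersurfaces parallel to $N$ and two \emph{focal submanifolds} $M_1$ and $M_2$, where $M_i$ has codimension $m_i+1$. Points outside $M_1\cup M_2$ will be called \emph{regular}. A great circle normal to one member of the partition is normal to all of them, and it meets $M_1$ and $M_2$ alternately, at intervals of $\pi/g$. Both orientations of such a circle belong to $L$.

Nearest-point projection $\pi_i\colon N\to M_i$ identifies $N$ with the unit normal bundle of $M_i$. The mod 2 Euler class of this bundle vanishes, so the Leray--Hirsch theorem applies to $\pi_i$. One has
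\begin{equation}\label{betti}
H^j(M_1)=\begin{cases}\F & \text{if } 0\leq j<n \text{ and } j\equiv 0 \text{ or } m_2 \pmod m,\\ 0&\text{otherwise,}\end{cases}
\end{equation}
and symmetrically for $M_2$.

The deck group of $N\to L$ is generated by the map $\sigma$ that slides each point a distance $2\pi/g$ along its oriented normal circle. It is the composite of the fibrewise antipodal maps of $\pi_1$ and $\pi_2$. When $g$ is even, $\sigma^{g/2}$ is the antipodal map of $S^{n+1}$.

The unit normals to $N$ form a horizontal submanifold for the natural connection on $V\to Q$, whose curvature is the symplectic form. Hence $\Gamma$ is the flat circle-bundle $N\times_{\Z/g}S^1$. A disc on $L$ of Maslov index $jm$ has area $j/g$. Comparing area with holonomy, we see that
\begin{equation}\label{hol}
\text{the boundary of a disc of Maslov index $jm$ has monodromy $\sigma^{\pm j}$},
\end{equation}
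with a sign that depends only on conventions.

\begin{thm}[Classification]\label{class}
Up to congruence, and after suitably labelling the focal submanifolds, the following hold.

{\rm (a)} \cite{Car} If $g=1$ or $2$, then $N$ is a round sphere or a product of two round spheres. If $g=3$, then $M_1$ is a projective plane over $\R$, $\C$, $\mathbb H$ or $\mathbb O$.

{\rm (b)} \cite{DN,Miy1,Miy2} If $g=6$, then $m_1=m_2\in\{1,2\}$. When $m_1=1$, $N$ is the preimage, under the Hopf map $S^7\to S^4$, of an isoparametric hypersurface with $g=3$. When $m_1=2$, $N$ is an adjoint orbit $G_2/T$.

{\rm (c)} \cite{CCJ,Imm,Chi} If $g=4$, there are two possibilities.
\begin{itemize}
\item $N$ is of \emph{Clifford type} \cite{FKM}. This means that there are anticommuting symmetric involutions $R_0,\dots,R_c$ of $\R^{2l}$, with $(m_1,m_2)=(c,l-c-1)$ and
\[ M_1=\{x\in S^{2l-1} : \langle R_ix,x\rangle=0 \text{ for all } i\}. \]
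\item $N$ is an orbit of $\mathrm{SO}(5)$ in $\bigwedge^2\R^5$, or of $\mathrm U(5)$ in $\bigwedge^2\C^5$. Then $(m_1,m_2)$ is $(2,2)$ or $(4,5)$ respectively, and $M_1$ is the orbit of $(e_1\wedge e_2+e_3\wedge e_4)/\sqrt2$.
\end{itemize}
\end{thm}

In the Clifford case, $l$ is a multiple of $\delta(c)$, where $\delta(1),\dots,\delta(8)$ are $1,2,4,4,8,8,8,8$ and $\delta(c+8)=16\,\delta(c)$. Let $S^c$ be the unit sphere in the span of the $R_i$. The unit normals to $M_1$ at $x$ are the vectors $Rx$ with $R\in S^c$. Thus, up to inverting $\sigma$,
\begin{equation}\label{cliff}
N=M_1\times S^c,\qquad \sigma(x,R)=(Rx,-R).
\end{equation}

\subsection{Floer homology with local coefficients}\label{pearl}
Let $K$ be $L$ or $\Gamma$. Both are monotone with minimal Maslov index $m$ (for $\Gamma$, see Theorem \ref{gysin}). We use the pearl complex \cite{BC}, with local coefficients as in \cite{Dam,Kon}.

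Call a finite-rank local system of $\F$-vector spaces on $K$ \emph{unobstructed} if its monodromies around the holomorphic discs of index $2$ through a generic point sum to zero. This is automatic when $m\geq3$. For unobstructed systems $E$ and $E'$, the pearl complex is the Morse cochain complex of $K$ with coefficients in $\Hom(E,E')$, tensored with $\F[t]$. A pearly trajectory of Maslov index $jm$ contributes $t^j$ times the map given by parallel transport along its two sides. Write $P^*(E,E')$ for the cohomology. Note that $t$ has not been inverted. We need the following standard properties.

\smallskip
(P1) The $P^*(E,E')$ are the morphism spaces of an $\F[t]$-linear category, and $P^0(E,E')$ is the space of homomorphisms of local systems. The pearl complex is an exact functor of $E'$, compatibly with composition on the right.

(P2) Setting $t=0$ defines a \emph{reduction} map, which takes composition to cup product and fits into a natural exact sequence
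\begin{equation}\label{red}
P^{j-m}\xrightarrow{\ t\ }P^j\longrightarrow H^j(K;\Hom(E,E'))\xrightarrow{\ \partial\ }P^{j+1-m}\xrightarrow{\ t\ }P^{j+1}.
\end{equation}

(P3) Inverting $t$ gives Floer cohomology. Let $S$ be a sphere $S_x$ if $K=L$, or a cotangent fibre if $K=\Gamma$. Then $E\mapsto\HF(S,(K,E))$ is a unital module over the category in (P1). With trivial coefficients, the square of the Floer differential on $\CF(S,K)$ is given by the count of index $2$ discs through a generic point of $K$ \cite{Oh1}.

(P4) For $K=L$, there is a unital ring homomorphism $QH^*(Q;\F[t])\to P^*(\F,\F)$ with central image. It reduces to the restriction map.
\smallskip

We say that a cohomology class \emph{lifts} if it is in the image of reduction. By (\ref{red}), all classes lift if and only if $P^*(E,E')$ has no $t$-torsion. This is also equivalent to its rank being $\dim H^*(K;\Hom(E,E'))$. In particular, $L$ is wide if and only if $P^*(\F,\F)$ is torsion-free.

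We also use Po\'zniak's theorem \cite{Poz}. If two Lagrangians meet cleanly along a connected manifold $C$, their local Floer cohomology near $C$ is $H^*(C)$. More precisely, for a suitable almost complex structure and a small perturbation built from a Morse function on $C$, the strips of small energy correspond to Morse trajectories.

\subsection{The Gysin sequence}
The complement of the hyperplane section $Q^n\subset Q^{n+1}$ is a disc bundle in $T^*S^{n+1}$, and $V$ is the normal circle-bundle of $Q^n$. Its mod 2 Euler class is the hyperplane class $h$. In this situation, the main theorem of \cite{BK} reads as follows.

\begin{thm}[Biran--Khanevsky]\label{gysin}
Let $n\geq3$, and let $L\subset Q^n$ be a closed monotone Lagrangian of minimal Maslov index $m\geq2$. Then $\Gamma=\rho^{-1}(L)$ is monotone with the same minimal Maslov index, and there is a long exact sequence
\[ \cdots\to\HF^{j-2}(L)\xrightarrow{\ e\ }\HF^j(L)\to\HF^j(\Gamma)\to\HF^{j-1}(L)\to\cdots. \]
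The first arrow is multiplication by a class $e$, which is defined over $\F[t]$ and reduces to $h|_L$.
\end{thm}

\section{Proof of the theorems: geometric aspects}\label{geom}

\subsection{Lagrangian intersections}
It is convenient to treat $Q$ and $T^*S^{n+1}$ together. Let $(K,T_x)$ denote either $(L,S_x)$ or $(\Gamma,T^*_xS^{n+1})$.

\begin{lem}\label{clean}
If $x$ is regular, then $T_x$ meets $K$ transversely in two points. If $x\in M_i$, then they meet cleanly in a sphere of dimension $m_i$. When $K=L$, this sphere lifts to $N$ as a fibre of $\pi_i$.
\end{lem}
\begin{proof}
In both settings, the intersection is the set of unit normals at $x$ to the member of the partition containing $x$. Tangent vectors along a geodesic are Jacobi fields. Those tangent to both Lagrangians are the normal Jacobi fields that arise from variations through circles normal to $N$, and that vanish at $x$. The dimension of this space is the multiplicity of $x$ as a focal point of $N$. That multiplicity is $0$ at regular points and $m_i$ on $M_i$.
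\end{proof}

Since $T_x$ is simply connected, two strips between $T_x$ and $K$ with the same ends differ by a disc on $K$. By monotonicity, \emph{the area of a strip is determined by its ends and its index}.

\subsection{Low-energy strips}
By a \emph{deck system} we mean a local system on $L$ whose monodromy factors through the deck group $\Z/g$.

\begin{prop}\label{two}
{\rm (a)} Suppose that $m\geq3$. Take $x\in M_i$, where $m_i$ is the smaller multiplicity, and put $C=S_x\cap L$. For every local system $E$ on $L$ there is an isomorphism
\[ \HF(S_x,(L,E))\cong H^*(C;E)\otimes\Lambda, \]
natural in $E$.

{\rm (b)} Suppose that $m=2$ and that $x$ is regular. Then the differential on $\CF(T_x,K)$ is zero. When $K=L$, the same is true with coefficients in any deck system.
\end{prop}
\begin{proof}
(a) Perturb $S_x$ using a Morse function on $C$ with two critical points. The Floer complex has generators $p_0$ and $p_1$, of degrees $0$ and $m_i$. Since the larger multiplicity is at least $2$, we have $m\geq m_i+2$. Hence the only possible term in the differential goes from $p_0$ to $p_1$, carries no power of $t$, and requires $m_i=1$. The strips contributing to it have the same area as the local ones. By Po\'zniak's theorem they correspond to the two Morse trajectories. The Floer complex is therefore the Morse complex of $C$ with coefficients in $E\otimes\Lambda$.

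(b) Here $m_1=m_2=1$. Parametrise the normal arc through $x$ as $x_s$, $0\leq s\leq\pi/g$, with $x_0\in M_1$ and $x_{\pi/g}\in M_2$. The Lagrangians $T_{x_s}$ are the images of $T_{x_0}$ under the Hamiltonian flow which rotates the plane of this arc. For $0<s<\pi/g$ there are two transverse intersection points $p$ and $p'$, corresponding to the two orientations of the normal circle. The Hamiltonian is an angular momentum, so it takes opposite non-zero values at $p$ and $p'$.

For small $s$, the points $p$ and $p'$ generate a complex computing the local Floer cohomology of the clean circle $T_{x_0}\cap K$, which is $H^*(S^1)$. Their local indices therefore differ by $1$, and the local differential vanishes. In particular, their degrees have opposite parity for all $s$.

Let $A(s)$ be the area of an index $1$ strip from $p$ to $p'$, and $A'(s)$ the area of one from $p'$ to $p$. These numbers are defined topologically. Let $\nu,\nu'\in\F$ be the corresponding counts of holomorphic strips.

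The counts do not depend on $s$. Indeed, consider the parametrised moduli space of index $1$ strips over a compact subinterval of $(0,\pi/g)$. Bubbling would lower the index by at least $2$, so generically it does not occur. A broken limit would contain a non-constant strip of index $0$. By parity this strip would have equal ends, and hence zero area, which is impossible. So the moduli space is a compact cobordism.

Label the points so that $A(s)\to0$ as $s\to0$. For small $s$, all the strips counted by $\nu$ are then local, so $\nu=0$. Up to sign, $dA/ds$ is the difference between the values of the Hamiltonian at $p$ and $p'$, a non-zero constant. Hence $A(s)$ does not tend to $0$ as $s\to\pi/g$. At that end we again have a clean circle, so one of the two areas does tend to $0$, and the corresponding count vanishes. It must be $A'$, and so $\nu'=0$.

Finally, two index $1$ strips with the same ends differ by a disc of index $0$. By (\ref{hol}), they induce the same parallel transport in any deck system.
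\end{proof}

\begin{cor}\label{faith}
Deck systems are unobstructed, and a non-zero homomorphism between deck systems is not $t$-torsion in $P^0$. If $m=2$, then $\HF(\Gamma)\neq0$.
\end{cor}
\begin{proof}
When $m=2$, part (b) and (P3) show that the number of index $2$ discs through a generic point of $K$ is even. For $K=L$, these discs all have the same monodromy, by (\ref{hol}). This proves the first assertion.

Deck systems are trivial over the sphere $C$, which lifts to $N$. So for any $m$, the group $\HF(S_x,(L,E))$ is naturally the sum of two fibres of $E$, tensored with $\Lambda$. A non-zero homomorphism acts non-trivially on it, and thus cannot be $t$-torsion.

When $m=2$, the ring $\HF(\Gamma)$ has a unital module of rank $2$, so it is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The spheres $S_x$ are all Hamiltonian isotopic, so $\HF(S_x,L)$ has rank $2$ by Proposition \ref{two}. It is a unital module over $\HF(L)$, which is therefore non-zero.
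\end{proof}

\subsection{Moving the circle-bundle}

\begin{prop}\label{eight}
For $n\geq3$, one has $\rank\HF(\Gamma)\leq8$. Consequently, the kernel of $e$ on $\HF(L)$ has rank at most $4$.
\end{prop}
\begin{proof}
Choose a point $x$ such that $x$ and $-x$ are regular, and let $f$ be the height function with critical points $\pm x$. Fibrewise translation by $\kappa\,df$ is Hamiltonian, and it can be cut off away from the track of $\Gamma$.

Since $\Gamma$ consists of unit covectors, it meets its translate only over points where $\kappa|df|\leq2$. For large $\kappa$, these points are close to $\pm x$. Near each of $\pm x$, Lemma \ref{clean} shows that $\Gamma$ is the union of the graphs of two $1$-forms $\eta_1$ and $\eta_2$. The intersection points are the solutions of the four equations
\[ df=\kappa^{-1}(\eta_i-\eta_j),\qquad i,j\in\{1,2\}. \]
By the implicit function theorem, each equation has exactly one solution near each critical point, and this solution is non-degenerate. So there are $8$ transverse intersection points.

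By Theorem \ref{gysin}, the rank of $\HF(\Gamma)$ is twice the rank of $\ker e$.
\end{proof}

\section{Proof of the theorems: algebraic aspects}\label{alg}

\subsection{Lifting classes}
For $k$ dividing $g$, let $L_k\to L$ be the intermediate covering of degree $k$, so that $L_1=L$ and $L_g=N$. Let $E_k$ be the deck system of $\F$-valued functions on its fibres, and put
\[ P_k=P^*(E_1,E_k). \]
Reduction maps $P_k$ to $H^*(L_k)$, and $\HF(L)=P_1\otimes_{\F[t]}\Lambda$. Pullbacks, transfers and the action of $\sigma$ are induced by homomorphisms of local systems, so they are defined on the $P_k$. We write $1\in P_k$ for the inclusion of the constant functions, and $t$ for $t\cdot1$. By Corollary \ref{faith}, $1$ is not $t$-torsion.

\begin{lem}\label{low}
The reduction map $P_k^j\to H^j(L_k)$ is bijective for $j<m$. For $j=m$, its kernel is spanned by $t$.
\end{lem}
\begin{proof}
Use (\ref{red}), together with the facts that $P_k$ vanishes in negative degrees and that $P_k^0$ is spanned by the non-torsion class $1$.
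\end{proof}

From now on we identify classes of degree less than $m$ with their lifts.

\begin{lem}\label{ring}
Every element of $P_k$ has the form $z\circ1$ with $z\in P^*(E_k,E_k)$. Moreover, $P_k$ has an associative product for which reduction and $\sigma$ are ring homomorphisms. The action of $t$ is right multiplication by an element $\tau$ satisfying $\tau z=\sigma^{\pm1}(z)\,\tau$.
\end{lem}
\begin{proof}
A fibre of $\End(E_k)$ is the direct sum, over $j\in\Z/k$, of the spaces of operators $\varphi\sigma^j$, where $\varphi$ is multiplication by a function. Give these operators weight $j$. By (\ref{hol}), the differential and the composition preserve weight, provided that $t$ is given weight $1$ or $-1$ according to the sign convention.

Composition with $1$ identifies the weight zero subcomplex with the complex defining $P_k$. Thus $P_k$ is the weight zero subring of $P^*(E_k,E_k)$. The action of $\sigma$ on $P_k$ becomes conjugation by $\sigma$, and $\tau$ is the weight zero element $t\sigma^{\pm1}$.
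\end{proof}

In particular, the classes that lift form a subring of $H^*(L_k)$. This is enough to deal with all values of $g$ but one.

\begin{prop}\label{notfour}
If $g\neq4$, then $L$ is wide.
\end{prop}
\begin{proof}
Let $k$ be the odd part of $g$. Then $E_1$ is a direct summand of $E_k$, so $P_1$ is a direct summand of $P_k$. By the two lemmas, it suffices to show that $H^*(L_k)$ is generated in degrees less than $m$. We go through the list in Theorem \ref{class}.

For $g=1$, we have $L=S^n$ and $m=2n$. For $g=2$ and $m_1\leq m_2$, $L$ is an $S^{m_2}$-bundle over $\RP^{m_1}$ with zero Euler class, so it has generators in degrees $1$ and $m_2$. For $g=3$, Leray--Hirsch for $\pi_1$ shows that $H^*(N)$ is generated in degree $m_1$.

For $g=6$, we have $L_3=N/\{\pm1\}$. When $m_1=1$, this is the projectivisation of a real vector bundle over the hypersurface of type $(3,1,1)$. Its cohomology is therefore generated in degree $1$.

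When $m_1=2$, the deck group is the rotation subgroup of the Weyl group of $G_2$. Its subgroup $\Z/3$ lies in the Weyl group of $\mathrm{SU}(3)$. The element $-1$ normalises $\mathrm{SU}(3)$ and acts antipodally on $G_2/\mathrm{SU}(3)=S^6$. So there is a bundle
\[ \mathrm{SU}(3)/T\to L_3\to\RP^6 \]
with a fibrewise action of $\Z/3$. The cohomology of the fibre is generated in degree $2$, where the monodromy acts by $-1$, hence trivially. The transgression $H^2(\mathrm{SU}(3)/T)\to H^3(\RP^6)$ is an invariant functional on the two-dimensional irreducible representation of $\Z/3$, so it is zero. By Leray--Hirsch, $H^*(L_3)$ is generated in degrees $1$ and $2$.
\end{proof}

\subsection{The quantum correction to the deck transformation}
For the rest of the paper $g=4$, and the focal submanifolds are labelled as in Theorem \ref{class}(c). Thus $L_2=N/\{\pm1\}$ and $L_4=N$.

By (\ref{betti}) and Poincar\'e duality, $H^*(M_1)$ has a basis $1,a_2,b,a_2b$, with $\deg a_2=m_2$ and $\deg b=m$. Choose $a_1\in H^{m_1}(N)$ restricting non-trivially to the fibres of $\pi_1$. Then $H^*(N)$ has the basis
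\begin{equation}\label{basis}
a_1^ia_2^jb^k,\qquad i,j,k\in\{0,1\}.
\end{equation}

Recall that $H^*(B\Z/4)=\F[h,y]/(y^2)$, with $\deg y=1$ and $\deg h=2$. We use the same letters for the pullbacks to $L$. This is consistent, since $h$ pulls back to the Euler class of $\Gamma$. The class $y$ classifies the connected double cover $L_2\to L$, so it is non-zero. Let $w\in H^1(L_2)$ classify $N\to L_2$. Then
\begin{equation}\label{trw}
\tr(w)=y,
\end{equation}
because the group-theoretic transfer $\Z/4\to\Z/2$ is surjective.

The extension $0\to E_1\to E_2\to E_1\to0$ gives an exact sequence
\begin{equation}\label{ysq}
\cdots\to P_1^j\to P_2^j\xrightarrow{\ \tr\ }P_1^j\xrightarrow{\ y\ }P_1^{j+1}\to\cdots.
\end{equation}
The maps are right $P_1$-linear, so the connecting map is left multiplication by its value on $1$. That value is $y$.

Next, let $G$ be the cohomology of the two-column double complex given by $1+\sigma$ acting on the complex for $P_4$. There is an exact sequence
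\begin{equation}\label{wang}
\cdots\to P_4^{j-1}\xrightarrow{\ \iota\ }G^j\to P_4^j\xrightarrow{\,1+\sigma\,}P_4^j\to\cdots.
\end{equation}
The kernel and cokernel of $1+\sigma$ on $E_4$ are both $E_1$, so there is a second exact sequence
\begin{equation}\label{alggysin}
\cdots\to P_1^{j-2}\xrightarrow{\ e'\ }P_1^j\xrightarrow{\ \rho^*\ }G^j\xrightarrow{\ \rho_*\ }P_1^{j-1}\to\cdots.
\end{equation}
Here $\rho_*\iota$ is the transfer, and the composite $P_1\to G\to P_4$ is the pullback. Both are sequences of right $P_1$-modules. Setting $t=0$ at chain level turns them into the Wang and Gysin sequences for $H^*(\Gamma)$. In particular, $e'$ is left multiplication by a lift of $h$.

\begin{lem}\label{fixed}
The class $e'$ equals $e$, and it is central and nilpotent. The fixed submodule of $\sigma$ on $P_4\otimes\Lambda$ has rank at most $4$.
\end{lem}
\begin{proof}
Let $\hat h\in P_1$ be the image of the hyperplane class under (P4). It is central. In $H^*(Q^{2m};\Z)$, the class $h^{m+1}$ is divisible by $2$. Its degree is less than $2n=4m$, so there are no quantum corrections to this power. Hence $\hat h^{m+1}=0$.

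The three classes $\hat h$, $e$ and $e'$ all lift $h$. If $m\geq3$ they are equal, by Lemma \ref{low}. If $m=2$, each of $e$ and $e'$ is either $\hat h$ or $\hat h+t$, and the latter is a unit in $\HF(L)$. But $e$ is not a unit, because $\HF(\Gamma)\neq0$ by Corollary \ref{faith}. Nor is $e'$: the operator $1+\sigma$ is nilpotent on the non-zero module $P_4\otimes\Lambda$, so $G\otimes\Lambda\neq0$. Thus $e=e'=\hat h$ in all cases.

By (\ref{wang}) and (\ref{alggysin}), the kernel of $1+\sigma$ and the kernel of $e$ each have half the rank of $G\otimes\Lambda$. Now apply Proposition \ref{eight}.
\end{proof}

\begin{lem}\label{action}
If $m_1\neq m_2$, then $\sigma$ acts trivially on $H^*(N)$. If $m_1=m_2$, then
\[ H^*(N)=\F[\alpha,\beta]/(\alpha^2+\beta^2,\ \alpha^4),\qquad \deg\alpha=\deg\beta=m_1, \]
where $\sigma$ exchanges $\alpha$ and $\beta$, and $b=\alpha^2$.
\end{lem}
\begin{proof}
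Suppose that $m_1\neq m_2$. The fibrewise antipodal map of $\pi_i$ fixes $H^*(M_i)$ and the one-dimensional space $H^{m_i}(N)$. Together these generate $H^*(N)$. So both antipodal maps act trivially, and so does their composite $\sigma$.

If $m_1=m_2$, the common value is $1$ or $2$, by Theorem \ref{class}. In the second case $N=\mathrm{Sp}(2)/T$ and $M_1=\CP^3$. The assertion is then Borel's presentation, on which $\sigma$ acts as a rotation of order $4$ in the Weyl group.

In the first case, (\ref{cliff}) gives $N=M_1\times S^1$, where $M_1\cong\mathrm{SO}(3)$ is the space of orthonormal pairs in $\R^3$. For fixed $x$, the loop $R\mapsto Rx$ rotates such a pair once in its plane, so it generates $\pi_1(M_1)$. Let $\alpha$ generate $H^1(M_1)$. Then $\beta:=\sigma^*\alpha$ is the sum of $\alpha$ and the generator of $H^1(S^1)$, and the assertion follows.
\end{proof}

\begin{prop}\label{corr}
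The module $P_4$ is torsion-free, and every lift $\tilde b$ of $b$ satisfies
\[ \sigma(\tilde b)=\tilde b+t. \]
\end{prop}
\begin{proof}
Two lifts of $b$ differ by a multiple of $t$, so the choice of lift does not matter.

\emph{Case 1: $m_1\neq m_2$.} By (\ref{basis}), $P_4$ is torsion-free provided that $b$ lifts. The obstruction $\partial b$ is a $t$-torsion element of $P_4^1=H^1(N)$. This group is zero unless one of the multiplicities is $1$. In that event it is spanned by a class $a$ which is non-zero on the circle fibres of $N$, and we must show that $a$ is not torsion.

Regard $a\in H^1(L;E_4)$ as the class of an extension of local systems
\[ 0\to E_4\to E\to E_1\to0. \]
These systems are unobstructed, since $m\geq3$. The connecting map $P_1\to P_4$ sends $1$ to $a$. If $a$ were torsion, some $t^j\in P_1$ would come from $P^*(E_1,E)$. By (P3), the map
\[ \HF(S_x,(L,E))\to\HF(S_x,(L,E_1)) \]
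would then be surjective. By Proposition \ref{two}(a), so would $H^0(C;E)\to H^0(C;E_1)$. But the extension does not split over the circle $C$, because $a$ is non-zero on a lift of $C$. Hence $b$ lifts.

By Lemma \ref{action}, $\sigma(\tilde b)$ is either $\tilde b$ or $\tilde b+t$. The ring $P_4$ is generated by $\tau$, $a_1$, $a_2$ and $\tilde b$, and $\sigma$ fixes the first three. If it also fixed $\tilde b$, its fixed submodule would have rank $8$, contrary to Lemma \ref{fixed}.

\emph{Case 2: $m_1=m_2$.} Now $H^*(N)$ is generated in degree $m_1<m$, so $P_4$ is torsion-free. In the ring $P_4$ we have $\tau\alpha=\beta\tau$ and $\tau\beta=\alpha\tau$. By Lemma \ref{low},
\[ \alpha^2+\beta^2=\lambda\tau,\qquad \alpha\beta+\beta\alpha=\lambda'\tau \]
for some $\lambda,\lambda'\in\F$. The commutator $[\alpha^2,\beta]$ can be computed in two ways:
\[ [\alpha^2+\beta^2,\beta]=\lambda(\alpha+\beta)\tau,\qquad
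\alpha[\alpha,\beta]+[\alpha,\beta]\alpha=\lambda'(\alpha+\beta)\tau. \]
Hence $\lambda=\lambda'$. If both vanished, $\sigma$ would fix the six elements
\[ 1,\quad \alpha+\beta,\quad \alpha^2,\quad \alpha\beta,\quad \alpha^2(\alpha+\beta),\quad \alpha^3\beta. \]
Their reductions are linearly independent, so this would contradict Lemma \ref{fixed}. Thus $\lambda=1$, and $\tilde b=\alpha^2$ satisfies the stated formula.
\end{proof}

\subsection{The exceptional cases}
Put $\bar M_1=M_1/\{\pm1\}\subset\RP^{n+1}$. The class $w$ on $L_2$ is pulled back from the class on $\bar M_1$ that classifies $M_1\to\bar M_1$, and we denote the latter by $w$ too.

\begin{prop}\label{exc}
Suppose that $w^{m_2+1}=0$ in $H^*(\bar M_1)$. Then $y=0$ in $\HF(L)$, and $\rank\HF(L)=2(m_2+1)$. In particular, $L$ is not wide.
\end{prop}
\begin{proof}
\emph{Step 1: the cohomology of $L_2$.} Consider the spectral sequence
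\[ \F[w]\otimes H^*(M_1)\ \Rightarrow\ H^*(\bar M_1). \]
By hypothesis, $a_2$ transgresses to $w^{m_2+1}$. The only possible differentials on $b$ have targets $w^{m_1+1}a_2$ and $w^{m+1}$. The first cannot be a boundary, since it supports a non-zero differential to the bottom row. The second has already been killed. So $b$ survives to a class $\bar b$, and $H^*(\bar M_1)$ has the basis $w^i$, $w^i\bar b$, for $0\leq i\leq m_2$.

Now $L_2$ is the unit normal bundle of $\bar M_1$ in $\RP^{n+1}$. Its Euler class is the restriction of the Poincar\'e dual of $[\bar M_1]$. This is zero, because $w^{\dim\bar M_1}$ vanishes on $\bar M_1$. Hence $H^*(L_2)$ has a basis
\[ w^i\bar a^j\bar b^k,\qquad 0\leq i\leq m_2,\quad j,k\in\{0,1\}, \]
where $\deg\bar a=m_1$.

\emph{Step 2: $\bar b$ lifts.} The obstruction $\partial\bar b$ lies in $P_2^1=H^1(L_2)$. It pulls back to $\partial b=0$ on $N$, so it is $0$ or $w$. Suppose that it is $w$. Then $tw=0$, and (\ref{trw}) gives $ty=0$. By (\ref{ysq}), we have $t=\tr(z)$ for some $z\in P_2^m$. Pulling back to $L_2$ gives $(1+\sigma)z=t$.

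The space $H^m(L_2)$ is spanned by $\bar b$ and by multiples of $w$. The latter lift, being products of classes of lower degree. Since $\bar b$ is assumed not to lift, the reduction of $z$ is a multiple of $w$. So the pullback of $z$ to $P_4$ reduces to zero. It is therefore a multiple of $t$, and is fixed by $\sigma$. This forces $t=0$ in $P_4$, a contradiction.

Thus $\bar b$ lifts. By Step 1, all of $H^*(L_2)$ lifts, and $P_2$ is free of rank $4(m_2+1)$.

\emph{Step 3: a unit that annihilates $y$.} Let $f\in P_1^m$ be the transfer of a lift of $\bar b$. By (\ref{ysq}), $yf=0$. The pullback of $f$ to $P_4$ is $(1+\sigma)\tilde b$, which equals $t$ by Proposition \ref{corr}. That is, $1\circ(f+t)=0$.

By the first assertion of Lemma \ref{ring}, $f+t$ then acts as zero on the right $P_1$-module $P_4$. By (\ref{wang}), $(f+t)^2$ acts as zero on $G$. In particular it kills $\rho^*1$, so (\ref{alggysin}) gives $(f+t)^2\in eP_1$. Since $e$ is central and nilpotent, $f+t$ is nilpotent. Hence $f$ is a unit in $\HF(L)$, and $y=0$ there.

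Inverting $t$ in (\ref{ysq}) now shows that $\HF(L)$ has half the rank of $P_2$. Finally, $y$ is a non-zero torsion element of $P_1$, so $L$ is not wide.
\end{proof}

\subsection{The remaining Clifford examples}

\begin{lem}\label{euler}
If $N$ is of Clifford type, then $\bar M_1$ is an $S^{m_2}$-bundle over $\RP^{l-1}$. The class $w$ is pulled back from the base, and the mod 2 Euler class is $\binom lc w^{m_2+1}$.
\end{lem}
\begin{proof}
Split $\R^{2l}$ into the eigenspaces of $R_0$, each of dimension $l$. A point of $M_1$ has the form $(u+v)/\sqrt2$, where $u$ and $v$ are unit vectors in the two eigenspaces and $v$ is orthogonal to the orthonormal vectors $R_1u,\dots,R_cu$. Thus $\bar M_1$ is the sphere-bundle of a vector bundle $\eta$ over the space $\RP^{l-1}$ of lines $[u]$. The sum $\eta\oplus\underline{\R}^c$ is isomorphic to $l$ copies of the tautological line bundle. The top Stiefel--Whitney class of $\eta$ is therefore the term of degree $l-c=m_2+1$ in $(1+w)^l$.
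\end{proof}

\begin{lem}\label{image}
Suppose that $N$ is of Clifford type and that $\binom lc$ is even. Then $m_1\neq m_2$, and the image $D$ of $H^*(L)\to H^*(N)$ is spanned either by $1,a_1$ or by $1,a_1,a_2,a_1a_2$.
\end{lem}
\begin{proof}
The number $l$ is even: by hypothesis if $c=1$, and because $\delta(c)$ is even if $c\geq2$. So $m=l-1$ is odd, and $m_1\neq m_2$.

By Lemma \ref{euler}, $H^*(\bar M_1)$ is generated over $\F[w]$ by $1$ and a class restricting to $a_2$. Since $L_2=\bar M_1\times S^c$, it follows that $D$ is contained in the span of $1,a_1,a_2,a_1a_2$.

Let $X$ be the Borel construction for the action of $\Z/4$ on $S^c$ in which $\sigma$ acts by $-1$. It is a sphere-bundle over $B\Z/4$ with Euler class $y^{c+1}=0$. So $H^*(X)$ is free over $\F[h,y]/(y^2)$, with basis $1$ and a class extending $a_1$, which we also call $a_1$. By (\ref{cliff}), there is a homotopy fibration
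\[ M_1\to L\to X. \]
In particular, $a_1\in D$.

Let $\theta\in H^{l-c}(X)$ be the transgression of $a_2$. It vanishes on the double cover of $X$ classified by $y$, since $a_2$ descends to $L_2$. So $\theta$ is a multiple of $y$. The classes $yh^ia_1$ have degree of the wrong parity. Hence $\theta=0$, or $\theta=yh^i$ for some $i$.

If $\theta=0$, then $a_2\in D$, and $D$ contains all four classes. If $\theta=yh^i$, then $a_2\notin D$. A class on $L$ restricting to $a_1a_2$ would be represented in the spectral sequence by $(a_1+u)\otimes a_2$, for some $u\in\F[h,y]/(y^2)$. But the differential of this element is $(a_1+u)yh^i\neq0$. Hence $a_1a_2\notin D$.
\end{proof}

\begin{prop}\label{wide}
If $N$ is of Clifford type and $\binom lc$ is even, then $L$ is wide.
\end{prop}
\begin{proof}
Let $I\subset H^*(L)$ be the subring of classes that lift. It contains $h$. By Lemma \ref{image}, $D$ is generated in degrees less than $m$, so $I$ surjects onto $D$.

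The kernel of the transfer $H^*(N)\to H^*(L)$ is $D^\perp$, the annihilator of $D$ under Poincar\'e duality. As a $D$-module, $D^\perp$ is generated in degrees at most $m$. Indeed, its part above degree $m$ is zero if $D$ has dimension $4$. If $D$ has dimension $2$, that part is spanned by $a_1b$, and $b\in D^\perp$.

We claim that $\iota(D^\perp)\subset\rho^*(I)$ in $H^*(\Gamma)$. Since $\iota$ is $H^*(L)$-linear, it is enough to treat a class $z\in D^\perp$ of degree at most $m$. By Proposition \ref{corr}, it has a lift $\tilde z\in P_4$. The transfer of $\tilde z$ to $P_1$ reduces to zero, so it equals $\lambda t$ with $\lambda\in\F$. Pulling back to $P_4$ gives
\[ \lambda t=(1+\sigma+\sigma^2+\sigma^3)\tilde z=(1+\sigma)^3\tilde z. \]
By Lemmas \ref{action} and \ref{low}, $(1+\sigma)\tilde z$ is a multiple of $t$, so the right-hand side is zero. Thus $\rho_*\iota(\tilde z)=0$, and $\iota(\tilde z)\in\rho^*(P_1)$ by (\ref{alggysin}). Reducing modulo $t$ proves the claim.

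Now take any $r\in H^*(L)$. After subtracting an element of $I$, we may assume that $r$ pulls back to zero on $N$. The Wang sequence then gives $\rho^*r=\iota(z)$ for some $z\in H^*(N)$. The transfer of $z$ is $\rho_*\rho^*r=0$, so $z\in D^\perp$. By the claim, $r\in I+\ker\rho^*$, and $\ker\rho^*=hH^*(L)$. Since $h\in I$, induction on the degree shows that $I=H^*(L)$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{B}]
Proposition \ref{notfour} covers $g\neq4$, so let $g=4$.

First consider the two orbits in $\bigwedge^2\mathbb K^5$, where $\mathbb K=\R$ or $\C$. The map $\xi\mapsto\xi\wedge\xi$ makes $M_1$ a bundle over the unit sphere $S^m\subset\bigwedge^4\mathbb K^5$. Its fibre over $e_1\wedge e_2\wedge e_3\wedge e_4$ is the unit sphere $S^{m_2}$ in the real vector space $\{\xi\in\bigwedge^2\mathbb K^4: *\bar\xi=\xi\}$. Hence $\bar M_1$ is an $\RP^{m_2}$-bundle over $S^m$. As $m_2+1<m$, it has no cohomology in degree $m_2+1$. So Proposition \ref{exc} applies.

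Now let $N$ be of Clifford type. If $\binom lc$ is even, then $L$ is wide by Proposition \ref{wide}. If $\binom lc$ is odd, then $w^{m_2+1}$ is the Euler class in Lemma \ref{euler}. It vanishes on the total space $\bar M_1$, so Proposition \ref{exc} applies.

It remains to match this parity with {\sc exc}. The number $\delta(c)$ is a power of $2$ dividing $l$, and $\delta(c)\geq c$, with equality exactly for $c\in\{1,2,4,8\}$. By Lucas's theorem, $\binom lc$ is odd if and only if $c\in\{1,2,4,8\}$ and $l/c$ is odd. Equivalently,
\[ (c,\ l-c-1)=(c,\ 2jc-1),\qquad c\in\{1,2,4,8\},\quad j\geq1. \]
Such a pair is already in non-decreasing order, so it satisfies {\sc exc}.

Conversely, such a pair cannot come from a Clifford system in the opposite order, unless it is $(1,1)$. For that would require $\delta(2jc-1)$ to divide $(2j+1)c$, and hence $2jc-1\leq c$. Finally, $(2,2)$ and $(4,5)$ are not of Clifford type in either order, since they would have $l=5$ and $l=10$. So a hypersurface of Clifford type satisfies {\sc exc} precisely when $\binom lc$ is odd.
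\end{proof}

\end{document}
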